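\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\st}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Braid matroids and the full symmetric group]{Kazhdan--Lusztig polynomials of braid matroids\\ and the full symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

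\begin{abstract}
We give a closed formula, in terms of series-parallel networks, for the $\Sn_n$-equivariant Kazhdan--Lusztig and $Z$-polynomials of the braid matroid $\K_n$. Its restriction to $\Sn_{n-1}$ is a theorem of Ferroni and Larson. We show that their description by permutation representations cannot hold for the full group: for every even $n\ge 8$, the leading Kazhdan--Lusztig coefficient has a negative character value. As an application of the formula, we prove that the Kazhdan--Lusztig and $Z$-polynomials of $\K_n$ are real-rooted for all sufficiently large $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Elias, Proudfoot, and Wakefield \cite{EPW} attached to every matroid a Kazhdan--Lusztig polynomial. The braid matroid $\K_n$, the cycle matroid of the complete graph on $[n]$, has been a test case for the theory from the start. Its Kazhdan--Lusztig coefficients are the intersection cohomology Betti numbers of the reciprocal plane of the braid arrangement, so they are dimensions of representations of $\Sn_n$. Ferroni and Larson \cite{FL} identified the restrictions of these representations to $\Sn_{n-1}$. In this paper we determine the representations themselves.

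\subsection{Equivariant Kazhdan--Lusztig polynomials}

Let a finite group $\Gamma$ act on a loopless matroid $\M$. The polynomials $P^\Gamma_\M(t)$ and $Z^\Gamma_\M(t)$ have virtual representations of $\Gamma$ as coefficients, and they are characterized by three properties \cite{GPYeq,PXY,BHMPW}.
\begin{enumerate}
\item[(i)] In rank zero, $P^\Gamma_\M(t)$ is the trivial representation.
\item[(ii)] In positive rank, $\deg P^\Gamma_\M(t)<\frac12\rk\M$.
\item[(iii)] The polynomial $Z^\Gamma_\M(t)=\sum_{[F]}t^{\rk F}\Ind_{\Gamma_F}^{\Gamma}P^{\Gamma_F}_{\M/F}(t)$, summed over the orbits of flats, is palindromic of degree $\rk\M$.
\end{enumerate}
Taking dimensions gives the ordinary polynomials $P_\M(t)$ and $Z_\M(t)$.

\subsection{Earlier work on braid matroids}

Gedeon, Proudfoot, and Young \cite{GPYeq} computed the linear coefficient of $P^{\Sn_n}_{\K_n}(t)$ and found a functional equation that determines the other coefficients recursively. Proudfoot and Young \cite{PY} and Tosteson \cite{Tos} constrained the irreducible constituents.

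Call a matroid \emph{quasi series-parallel} if it has no minor isomorphic to $\mathsf U_{2,4}$ or $\K_4$. Write $\mathcal A(m,r)$ for the set of such matroids of rank $r$ on $[m]$, and $\mathcal S(m,r)$ for the simple ones. Ferroni and Larson \cite[Theorems 1.1 and 1.2]{FL} proved that, as representations of $\Sn_{n-1}$,
\begin{equation}\label{eq:FL}
[t^i]P^{\Sn_{n-1}}_{\K_n}=\mathbb C\,\mathcal S(n-1,n-1-i),\qquad [t^i]Z^{\Sn_{n-1}}_{\K_n}=\mathbb C\,\mathcal A(n-1,n-1-i).
\end{equation}
Enumerative consequences were developed in \cite{GPYZ,PXY2}. More recently, Ferroni and Larson \cite{FL2} extended \eqref{eq:FL} to Dowling geometries. For nontrivial groups their result covers the full automorphism group. For braid matroids it again covers only $\Sn_{n-1}$, and they observe that the description does not seem to extend directly to $\Sn_n$.

The polynomials $P_\M(t)$ and $Z_\M(t)$ were conjectured to be real-rooted in \cite[Conjecture 3.2]{GPYs} and \cite[Conjecture 5.1]{PXY}. Cheng and Liu \cite{CL} disproved the first conjecture for general matroids. Both statements hold for sparse paving and thagomizer matroids \cite{XZ,Zh1,Zh2}. To our knowledge, neither was known for infinitely many braid matroids.

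\subsection{Main results}

A \emph{network} is a series-parallel network with labelled edges, where the order of the factors in a series or parallel composition is ignored. Its \emph{excess} is the nullity of its graph. It is \emph{reduced} if no two edges are parallel. Let $N$ be the sum of $t^i\ch(V_{n,i})$ over all $n\ge1$ and $i\geq0$, where $V_{n,i}$ is the permutation representation of $\Sn_n$ on networks of excess $i$ with edge set $[n]$. Define $R$ in the same way using reduced networks. The notation for symmetric functions is recalled in Section~\ref{sec:sym}.

\begin{theorem}\label{thm:main}
We have
\[
\sum_{n\ge1}\ch P^{\Sn_n}_{\K_n}(t)=R\cdot\Exp\bigl(-t\,h_2[R]\bigr),\qquad
\sum_{n\ge1}\ch Z^{\Sn_n}_{\K_n}(t)=N\cdot\Exp\bigl(-t\,h_2[N]\bigr).
\]
\end{theorem}

Here is the same statement without symmetric functions. A \emph{$k$-forest} is a partition of $[n]$ into $2k+1$ blocks, each carrying a network, with one block distinguished and the others grouped into $k$ pairs. Let $F_k(n,i)$ be the representation of $\Sn_n$ spanned by the $k$-forests of total excess $i-k$ with an ordering of the pairs, where reordering the pairs multiplies by the sign of the reordering. Then
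\[
[t^i]\,Z^{\Sn_n}_{\K_n}(t)=\sum_{k\ge0}(-1)^kF_k(n,i).
\]
The same formula with reduced networks gives $[t^i]P^{\Sn_n}_{\K_n}(t)$.

Theorem~\ref{thm:main} implies \eqref{eq:FL}; see Section~\ref{sec:res}. In view of \eqref{eq:FL}, one would hope to remove the signs and obtain permutation representations of $\Sn_n$. This is impossible, and we find where it first fails.

\begin{theorem}\label{thm:perm}
If $n\le7$, then every coefficient of $P^{\Sn_n}_{\K_n}(t)$ and of $Z^{\Sn_n}_{\K_n}(t)$ is a permutation representation. If $n\ge8$ is even, then the leading coefficient of $P^{\Sn_n}_{\K_n}(t)$ has a negative character value, so it is not a permutation representation.
\end{theorem}

On dimensions, Theorem~\ref{thm:main} gives an elementary generating function (Corollary~\ref{cor:gf}). We use it to prove the real-rootedness conjectures for all but finitely many braid matroids.

\begin{theorem}\label{thm:roots}
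For all sufficiently large $n$, the zeros of $P_{\K_n}(t)$ and of $Z_{\K_n}(t)$ are real, negative, and simple.
\end{theorem}

We do not make the threshold explicit, so real-rootedness for every $n$ remains open. We also do not decide whether the coefficients of $Z^{\Sn_n}_{\K_n}(t)$ for $n\ge8$, or of $P^{\Sn_n}_{\K_n}(t)$ for odd $n\ge9$, are all permutation representations.

\section{Background}

\subsection{Symmetric functions}\label{sec:sym}

We follow \cite[Chapter I]{Mac} and work in the completed ring of symmetric functions over $\mathbb Q[t^{\pm1}]$. The word \emph{degree} refers to the grading in which $p_k$ has degree $k$ and $t$ has degree $0$. The Frobenius characteristic is denoted by $\ch$. Plethysm $f[g]$ is $\mathbb Q[t^{\pm1}]$-linear in $f$ and satisfies $p_k[t]=t^k$. For $f$ without constant term, put
\[
\Exp(f)=\sum_{k\ge0}h_k[f]=\exp\sum_{k\ge1}\frac{p_k[f]}k,\qquad\text{so that}\qquad\Exp(-f)=\sum_{k\ge0}(-1)^ke_k[f].
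\]
We write $h_{\ge m}=\sum_{k\ge m}h_k$ and $H=\sum_{k\ge1}t^{k-1}h_k$.

For $f$ of degree $n$ and free of $t$, define $\iota(t^if)=t^{n-i}f$, and say that $t^if$ has \emph{weight} $n-2i$. The map $\iota$ is a ring involution that commutes with each $p_k[\,\cdot\,]$. Weights add under products, and $p_k[\,\cdot\,]$ multiplies them by $k$. We call a series $g$ \emph{palindromic} if $\iota(g)=tg$.

Let $\mathcal P$ and $\mathcal Z$ be the left-hand sides in Theorem~\ref{thm:main}. As in \cite{FL}, we identify them by checking their defining properties.

\begin{lemma}\label{lem:unique}
We have $\mathcal Z=\mathcal P[H]$. Suppose that $f$ involves no negative power of $t$, that $f-p_1$ has only terms of weight at least $2$, and that $f[H]$ is palindromic. Then $f=\mathcal P$. The same holds for truncations at any degree.
\end{lemma}

\begin{proof}
A flat of $\K_n$ is a partition of $[n]$. If it has $k$ blocks, then it has rank $n-k$ and its contraction simplifies to $\K_k$. Its stabilizer acts on the Kazhdan--Lusztig polynomial of the contraction by permuting the blocks \cite[Proposition 3.1]{FL}. Hence (iii) reads $\mathcal Z=\mathcal P[H]$.

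Suppose that $f\ne\mathcal P$, and let $\delta$ be the lowest-degree part of $f-\mathcal P$, say of degree $n$. It is also the lowest-degree part of $f[H]-\mathcal Z$, so it is symmetric about $t^{(n-1)/2}$. By (ii) and the hypothesis, it involves only powers $t^i$ with $i<(n-1)/2$. Thus $\delta=0$, a contradiction.
\end{proof}

\subsection{Series-parallel networks}

Formally, a network is a rooted tree with labelled leaves, which are its edges. Each internal node has at least two children and is marked \emph{series} or \emph{parallel}, and adjacent nodes have different marks. A parallel node with $k$ children contributes $k-1$ to the excess, and a series node contributes $0$.

Write $N=p_1+N_s+N_p$ according to whether the root is a leaf, a series node, or a parallel node. Then $N_s=h_{\ge2}[p_1+N_p]$ and $tN_p=h_{\ge2}[t(p_1+N_s)]$. Equivalently,
\begin{equation}\label{eq:N}
1+N=\Exp(p_1+N_p),\qquad 1+tN=\Exp\bigl(t(p_1+N_s)\bigr).
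\end{equation}
These are equivariant forms of classical equations; see \cite[Example 1.5.1]{Drake}.

Exchanging the two marks sends a network of excess $i$ on $[n]$ to one of excess $n-1-i$. Moreover, every network arises uniquely from a reduced one by replacing each edge with a nonempty class of parallel edges. Therefore
\begin{equation}\label{eq:dual}
\iota(N)=tN,\qquad N=R[H].
\end{equation}

\subsection{Reduced networks}

Write $R=p_1+R_s+R_p$ as above. A reduced network is uniquely a parallel composition of one or more pieces, where at most one piece is an edge and the others have series roots. This gives
\begin{equation}\label{eq:R}
R_s=h_{\ge2}[R-R_s],\qquad 1+tR=(1+tp_1)\Exp(tR_s).
\end{equation}

\begin{lemma}\label{lem:weight}
All terms of $R$ have weight at least $1$, and all terms of $R_s$ have weight at least $2$. If $c$ is the weight $1$ part of $R$, then the weight $2$ part of $R_s$ is $h_2[c]$, and
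\begin{equation}\label{eq:c}
c=p_1\Exp\bigl(t\,h_2[c]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We prove the bounds by induction on the degree. The first equation in \eqref{eq:R} gives the bound for $R_s$ in degree $n$ from the bounds in lower degrees. The second can be written as
\[
R=p_1\Exp(tR_s)+t^{-1}\bigl(\Exp(tR_s)-1\bigr).
\]
Since $tR_s$ has non-negative weights, the two summands have weights at least $1$ and at least $2$, respectively. This completes the induction. The remaining claims follow by taking lowest-weight parts in the same two equations.
\end{proof}

Equation \eqref{eq:c} says that $c$ enumerates rooted triangular cacti, with $t$ marking triangles. This is a rooted counterpart of \cite[Proposition 2.11]{FL}.

\section{Proof of the equivariant results}

\subsection{The formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f=R\cdot\Exp(-t\,h_2[R])$. By Lemma~\ref{lem:weight}, all terms of $f$ have weight at least $1$, and the weight $1$ part of $f$ is $c\cdot\Exp(-t\,h_2[c])=p_1$.

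By \eqref{eq:dual}, we have $f[H]=N\cdot\Exp(-t\,h_2[N])$ and
\[
\iota\bigl(t\,h_2[N]\bigr)=t^{-1}h_2[tN]=t\,h_2[N].
\]
Hence $\iota(f[H])=t\,f[H]$. Lemma~\ref{lem:unique} now gives $f=\mathcal P$ and $f[H]=\mathcal Z$.
\end{proof}

The formulation with forests follows because $N\cdot e_k[t\,h_2[N]]$ is the generating series of the representations $F_k(n,i)$.

\begin{example}
There are $19$ reduced networks of excess $1$ on $[4]$, with characteristic $h_3h_1+h_2h_1^2+h_2[h_2]$. There are $18$ reduced $1$-forests of total excess $0$, with characteristic $h_2^2+h_2h_1^2$. The difference is $h_4$, so the linear coefficient of $P^{\Sn_4}_{\K_4}(t)$ is the trivial representation.
\end{example}

Set $p_1=x$ and $p_k=0$ for $k\ge2$ in Theorem~\ref{thm:main}, Lemma~\ref{lem:unique}, and \eqref{eq:N}. We obtain the following.

\begin{corollary}\label{cor:gf}
Define the power series $u$ by $x=\log(1+u)+t^{-1}\log(1+tu)-u$, and let $w=(e^{tx}-1)/t$. Then
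\[
\sum_{n\ge1}Z_{\K_n}(t)\frac{x^n}{n!}=\sum_{n\ge1}P_{\K_n}(t)\frac{w^n}{n!}=u\,e^{-tu^2/2}.
\]
\end{corollary}

\subsection{Restriction to $\Sn_{n-1}$}\label{sec:res}

We now deduce \eqref{eq:FL}. Restriction corresponds to $\partial=\partial/\partial p_1$. Differentiating the two equations in \eqref{eq:N} and adding their logarithmic derivatives gives $(1-tN^2)\,\partial N=(1+N)(1+tN)$. Hence
\begin{equation}\label{eq:dZ}
\partial\mathcal Z=(1+N)(1+tN)\Exp\bigl(-t\,h_2[N]\bigr).
\end{equation}

Let $C$ be the series of connected quasi series-parallel matroids, with $t$ marking corank. Such a matroid with at least three elements has a canonical decomposition tree. Its vertices are circuits and cocircuits of size at least three, and the two kinds alternate \cite[Section 8.3]{Ox}. An automorphism of the matroid preserves the two kinds, so it fixes exactly one more vertex than edge of this tree. This is the dissymmetry argument of \cite[Section 4.1]{BLL}. Counting matroids with a marked vertex or a marked edge, we get
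\begin{align*}
C&=(1+t)p_1+th_2+t\,h_{\ge3}[p_1+N_p]+t^{-1}h_{\ge3}[t(p_1+N_s)]-tN_sN_p\\
&=(p_1+N_p)+t(p_1+N_s)-t\,h_2[N].
\end{align*}
By \eqref{eq:N} and \eqref{eq:dZ}, we have $\partial\mathcal Z=\Exp(C)$. This is the second half of \eqref{eq:FL}.

Let $S$ be the series of simple quasi series-parallel matroids. Simplification gives $\Exp(C)=S[H]\Exp(tp_1)$, while the chain rule gives $\partial\mathcal Z=(\partial\mathcal P)[H]\Exp(tp_1)$. Plethysm with $H$ is injective, so $\partial\mathcal P=S$. This is the first half.

\subsection{Permutation representations}

The leading coefficients for even $n$ form the weight $2$ part of $\mathcal P$. They can be written in terms of cacti alone.

\begin{proposition}\label{prop:top}
We have
\[
\sum_{k\ge1}t^{k-1}\ch\bigl([t^{k-1}]P^{\Sn_{2k}}_{\K_{2k}}\bigr)=t^{-1}\bigl(1-\Exp(-t\,h_2[c])\bigr)-t\,p_1\,s_{21}[c].
\]
\end{proposition}

\begin{proof}
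Theorem~\ref{thm:main} and \eqref{eq:R} give
\[
\mathcal P=\Bigl(p_1+t^{-1}\bigl(1-\Exp(-tR_s)\bigr)\Bigr)\Exp\bigl(t(R_s-h_2[R])\bigr).
\]
We also have $R_s-h_2[R]=h_{\ge3}[R-R_s]-(R-R_s)R_s-h_2[R_s]$. This series has weights at least $3$, and its weight $3$ part is $h_3[c]-c\,h_2[c]=-s_{21}[c]$. Now take the weight $2$ part of $\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $n\ge8$ be even. Write $n=2m+d$ with $m\ge3$ odd and $d\in\{2,4\}$. In Proposition~\ref{prop:top}, set all power sums other than $p_m$ and $p_d$ to zero. Since $p_1$ divides $c$, the series $p_k[c]$ then vanishes unless $k\in\{m,d\}$. Moreover, $p_m[c]=p_m+O(p_m^2)$ and $p_d[c]=p_d+O(p_d^2)$. Modulo $p_m^3$ and $p_d^2$, it follows that
\[
\Exp(-t\,h_2[c])=\exp\Bigl(-\sum_{k\ge1}\frac{t^k}{2k}\bigl(p_k[c]^2+p_{2k}[c]\bigr)\Bigr)\equiv\Bigl(1-\frac{t^mp_m^2}{2m}\Bigr)\Bigl(1-\frac{t^{d/2}p_d}{d}\Bigr).
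\]
So the coefficient of $t^{n/2-1}p_m^2p_d$ in $\mathcal P$ is $-1/(2md)$. The centralizer of a permutation of cycle type $(m,m,d)$ has order $2m^2d$. The character value at this permutation is therefore $-m$.

For $n\le7$ we use binary codes. Let $E_n\subseteq\mathbb F_2^n$ be the space of vectors of even Hamming weight. Let $B$ be the series of permutation representations on subspaces of the spaces $E_n$, with $t$ marking dimension. Let $B^\circ$ be the corresponding series for subspaces with no vector of Hamming weight two.

The vectors of Hamming weight two in a subspace define a partition of $[n]$. Taking the quotient by their span shows that $B=B^\circ[H]$. Every matrix is similar to its transpose, so a permutation fixes as many subspaces of $E_n$ of dimension $i$ as of codimension $i$. Thus $B$ is palindromic.

Take an $i$-dimensional subspace counted by $B^\circ$. Deleting a coordinate gives a code of length $n-1$ and minimum distance at least $3$, so the sphere-packing bound gives $2^in\le2^{n-1}$. For $2\le n\le7$ this forces $i<(n-1)/2$, except when $(n,i)=(7,3)$.

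Remove that exceptional term from $B^\circ$. In degrees at most $7$, this changes only the middle coefficient of the degree $7$ part of $B$, which remains palindromic. By Lemma~\ref{lem:unique}, the resulting series agrees with $\mathcal P$ in degrees at most $7$. The claim for $Z$ follows from (iii).
\end{proof}

\begin{example}
The leading coefficient of $P_{\K_8}(t)$ is $735$, and the corresponding character takes the value $-3$ at cycle type $(3,3,2)$. In particular, the action of $\Sn_7$ on $\mathcal S(7,4)$ does not extend to an action of $\Sn_8$ with this character.
\end{example}

\section{Real-rootedness}

Let $T_n$ denote either $P_n=P_{\K_n}$ or $Z_n=Z_{\K_n}$, and write $T_{n,j}=[t^j]T_n$. Put $J=\lfloor n^{0.55}\rfloor$. We count sign changes of $T_n(-a)$ for $a>0$. The first $J$ come from estimates of the coefficients, and the others come from the singularities of the series in Corollary~\ref{cor:gf}. Throughout, $n$ is large and implied constants are absolute.

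\subsection{Zeros near the origin}

By \cite[Proposition 2.10 and Corollary 2.12]{FL}, the set $\mathcal S(m,j)$ is empty for $m\ge2j\geq2$, and
\[
\tau_j:=|\mathcal S(2j-1,j)|=(2j-3)!!\,(2j-1)^{j-2}.
\]
For $\Re s\ge1$, put
\[
g(s)=\frac{(2s)^n(2s-1)^{s-3}}{2^s\,\Gamma(s+1)},\qquad\text{so that}\qquad g(j)=\frac{\tau_j(2j)^n}{(2j)!}.
\]

\begin{lemma}\label{lem:coef}
We have $0\le T_{n,j}\le3\,(2j)!\,g(j)$ for all $j\ge1$. Uniformly for $1\le j\le n^{0.6}$, we have $T_{n,j}=g(j)\bigl(1+O(e^{-n^{1/3}})\bigr)$.
\end{lemma}

\begin{proof}
By palindromicity and \eqref{eq:FL},
\[
Z_{n,j}=\sum_{m\le2j}\st nm\,|\mathcal S(m-1,j)|.
\]
A simple graph on $j+1$ vertices with no $K_4$ minor extends to such a graph with $2j-1$ edges on the same vertices \cite[Section 7.3]{Die}. Hence $|\mathcal S(m-1,j)|\le\tau_j$. Since $\st nm\le m^n/m!$ and $P_{n,j}\le Z_{n,j}$, the first claim follows.

Let $j\le n^{0.6}$ and $q=2je^{-n/2j}$. The term with $m=2j$ lies between $(1-q)g(j)$ and $g(j)$. The term with $m<2j$ is at most $q^{2j-m}g(j)$. This proves the second claim for $Z_n$.

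Finally, $Z_{n,j}=|\mathcal A(n-1,j)|$ is nondecreasing in $n$, so
\[
0\le Z_{n,j}-P_{n,j}=\sum_{k=1}^j\st n{n-k}P_{n-k,j-k}\le\sum_{k=1}^jn^{2k}Z_{n,j-k}.
\]
With the convention $g(0)=1$, we have $g(m-1)/g(m)\le4m^2e^{-n/2m}$ for $m\geq1$. The last sum is therefore $O(g(j)e^{-n^{1/3}})$.
\end{proof}

Let $\ell=\log g$. Stirling's formula gives, for $\Re s\ge1$,
\begin{equation}\label{eq:ell}
\ell'(s)=\frac ns+1+O(|s|^{-1}),\qquad\ell''(s)=-\frac{n+O(1)}{s^2},\qquad\ell'''(s)=O(n|s|^{-3}).
\end{equation}
Set $a_1=3\cdot2^{1-n}$ and $a_j=e^{-\ell'(j)}$ for $2\le j\le J$. Then $0<a_1<\dots<a_J$.

\begin{proposition}\label{prop:small}
For $1\le j\le J$, we have $(-1)^jT_n(-a_j)>0$.
\end{proposition}

\begin{proof}
First let $j=1$. The first three terms of $T_n(-a_1)$ sum to $1-3+\frac32+o(1)$. For $3\le m<n$ we have $\tau_m\le(2n)^{2m}$ and $2m/2^m\le(3/4)^{m/3}$. So the term of index $m$ is at most $3\bigl(24n^2(3/4)^{n/3}\bigr)^m$ in absolute value. Thus $T_n(-a_1)=-\frac12+o(1)$.

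Now let $j\ge2$. Put $\varphi(k)=g(j+k)a_j^k/g(j)$ and $\sigma^2=j^2/n\le n^{0.1}$. Integrating $\ell''$ twice gives, for real $k\ge1-j$,
\begin{equation}\label{eq:phi}
\log\varphi(k)\le-\frac n2\Bigl(\frac kj-\log\Bigl(1+\frac kj\Bigr)\Bigr)\le-\frac{\min(k^2,j|k|)}{8\sigma^2}.
\end{equation}
Also $g(j)a_j^j=\exp(n\log2j-n+O(j))\ge e^{n/3}$. We apply the asymptotic estimate of Lemma~\ref{lem:coef} to the indices $m=j+k\le n^{0.6}$. For $n^{0.6}<m<n$ we apply its upper bound, together with $\varphi(m-j)\le\exp(-mn^{0.45}/16)$. This yields
\[
\frac{(-1)^jT_n(-a_j)}{g(j)a_j^j}=\Sigma+O\bigl(ne^{-n^{1/3}}\bigr),\qquad\text{where}\quad\Sigma=\sum_{k\ge1-j}(-1)^k\varphi(k).
\]
It suffices to prove that $\Sigma\ge e^{-n^{0.2}}$. If $\sigma\le1/5$, then \eqref{eq:phi} gives $\varphi(k)\le e^{-3|k|}$ for integers $k$, so $\Sigma>1/2$.

Suppose that $\sigma>1/5$. Choose $M\in\frac12+\mathbb Z$ within distance $1$ of $\sigma^2n^{0.01}$, and let $\varphi_0(k)=e^{-k^2/2\sigma^2}$. Consider the rectangle $|\Re k|\le M$, $|\Im k|\le\pi\sigma^2$. Since $M=O(n^{0.11})$ and $j>\sqrt n/5$, Taylor's theorem and \eqref{eq:ell} give $\varphi=(1+o(1))\varphi_0$ on it. Integrating over its boundary, we have
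\[
\sum_{|k|<M}(-1)^k\bigl(\varphi(k)-\varphi_0(k)\bigr)=\frac1{2\ii}\oint\frac{\varphi(k)-\varphi_0(k)}{\sin\pi k}\,dk.
\]
On the horizontal sides, $|\varphi_0(k)/\sin\pi k|=O\bigl(e^{-(\Re k)^2/2\sigma^2-\pi^2\sigma^2/2}\bigr)$. They contribute $o(\sigma e^{-\pi^2\sigma^2/2})$. The vertical sides contribute $O(\sigma^2e^{-M^2/8\sigma^2})$, and by \eqref{eq:phi} so do the terms of both sums with $|k|>M$. This is also $o(\sigma e^{-\pi^2\sigma^2/2})$. By Poisson summation,
\[
\sum_{k\in\mathbb Z}(-1)^k\varphi_0(k)=\sqrt{2\pi}\,\sigma\sum_{m\in\mathbb Z}e^{-2\pi^2\sigma^2(m+1/2)^2}\ge2\sqrt{2\pi}\,\sigma e^{-\pi^2\sigma^2/2}.
\]
Hence $\Sigma\ge\sigma e^{-\pi^2\sigma^2/2}\ge e^{-n^{0.2}}$.
\end{proof}

\subsection{The singularities}

Put $t=-a$ in Corollary~\ref{cor:gf}. Then $u(x)$ is the inverse of
\[
X(u)=\log(1+u)-u-\tfrac1a\log(1-au),\qquad X'(u)=\frac{1+au^2}{(1+u)(1-au)}.
\]
The function $X$ is an increasing bijection from $(-1,1/a)$ to $\mathbb R$. Its critical points are $\pm u_c$, where $u_c=\ii/\sqrt a$. With principal logarithms, $x_c:=X(u_c)=L+\ii b$, where
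\[
L=\tfrac12\log\bigl(1+\tfrac1a\bigr)-\tfrac1{2a}\log(1+a),\qquad b=\arctan\tfrac1{\sqrt a}-\tfrac1{\sqrt a}+\tfrac1a\arctan\sqrt a.
\]
We have $a\,b(a)=b(1/a)$. Together with $y-y^3/3<\arctan y<y$ for $y>0$, this shows that both $b$ and $ab$ lie in $(0,\pi/2)$.

\begin{lemma}\label{lem:cont}
The function $u$ is holomorphic in $e^x$ on the disc $|e^x|<e^L$, and holomorphic in $e^{-ax}$ on the disc $|e^{-ax}|<e^{-aL}$. These two functions continue each other across the segment $\Re x=L$, $|\Im x|<b$. At the endpoints of the segment, $u$ tends to $\pm u_c$.
\end{lemma}

\begin{proof}
The function $u$ solves $u'=1/X'(u)$, and the right-hand side is bounded away from the points $\pm u_c$. So $u$ can be continued along any path of finite length until it tends to $\pm u_c$. Since $\Re X$ is single-valued, this can happen only on the line $\Re x=L$. Thus $u$ is holomorphic on each side of that line. The first sentence follows because $e^X$ is a local coordinate at $u=-1$ and $e^{-aX}$ is one at $u=1/a$.

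Let $\mu=\min(\pi,\pi/a)$, so that $\mu>b$. On the real boundary of the upper half-plane, $\Im X$ takes only the values $0$, $\pi$, and $\pi/a$. Hence, as $x$ moves vertically upwards from the real axis, $u$ enters the upper half-plane and stays there while $\Im x<\mu$. There $x=X(u)$ with principal logarithms. So the only possible singularity with $0\le\Im x\le\mu$ is $x_c$, and it is singular exactly when $u\to u_c$.

If $x_c$ were not singular, then by conjugation $u$ would be holomorphic on the closed strip $|\Im x|\le\mu$. By the first paragraph it would have period $2\mu\ii$ and finite limits as $\Re x\to\pm\infty$. It would then be a bounded entire function, which is absurd.
\end{proof}

Let $w(x)=x$ if $T_n=Z_n$, and let $w(x)=(1-e^{-ax})/a$ if $T_n=P_n$. In the first case we consider only $a\le1$. With $F=ue^{au^2/2}$, we have $T_n(-a)=n!\,[w^n]F$. Put
\[
w_c=w(x_c),\qquad\Pi=(1+u_c)(1-au_c)=2+\ii\,\frac{1-a}{\sqrt a},
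\]
and define the continuous function
\[
\Theta(a)=\bigl(n-\tfrac52\bigr)\arg w_c+\tfrac52\arg w'(x_c)+\tfrac32\bigl(\tfrac\pi2-\arg\Pi\bigr).
\]
Here $\arg w_c\in(0,\pi)$ and $|\arg\Pi|<\pi/2$, while $\arg w'(x_c)$ is $0$ for $Z_n$ and $-ab$ for $P_n$.

\begin{proposition}\label{prop:bulk}
Uniformly for $a\ge a_J$, we have $T_n(-a)=\pm\rho\,(\cos\Theta(a)+o(1))$, where $\rho=\rho(n,a)>0$ and the sign does not depend on $a$.
\end{proposition}

\begin{proof}
We use singularity analysis \cite[Chapter VI]{FS}, keeping track of the dependence on $a$.

\emph{Step 1: the expansion at $x_c$.} Differentiating in $x$ gives
\[
F'=(1+u)(1-au)e^{au^2/2},\qquad F''=(1-a-au)F'.
\]
Near $x_c$, the function $u$ is holomorphic in $(x_c-x)^{1/2}$, and $(u-u_c)^2\sim\ii\,\Pi\,(x_c-x)/\sqrt a$. The derivative of $F'$ with respect to $u$ vanishes at $u_c$. Hence
\[
F''=F''(x_c)-ae^{-1/2}\Pi\,(u-u_c)+O(|x-x_c|).
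\]
So the first non-integral power in the expansion of $F$ is $\kappa\,(x_c-x)^{5/2}$, where
\begin{equation}\label{eq:kappa}
\kappa^2=\tfrac{16}{225e}\,\ii\,a^{3/2}\Pi^3,\qquad|\kappa|\asymp(1+a)^{3/2}.
\end{equation}

\emph{Step 2: the disc of convergence.} We claim that $u$ is holomorphic on $|w|\le|w_c|$, except at $w_c$ and $\overline{w_c}$. For $Z_n$, this is immediate from Lemma~\ref{lem:cont}. For $P_n$, the line $\Re x=L$ corresponds to the circle $|1-aw|=e^{-aL}$. On this circle, $|w|$ increases with $|\Im x|\in[0,\pi/a]$, so the disc meets it exactly in the arc $|\Im x|\le b$. Inside the circle, $u$ is holomorphic in $1-aw$. The part of the disc outside the circle misses the ray $w\ge1/a$, so there $x=-\frac1a\log(1-aw)$ is well defined and $\Re x<L$. The claim again follows from Lemma~\ref{lem:cont}.

\emph{Step 3: uniformity.} Fix a small constant $\alpha>0$, and define a variable $z$ and a function $f$ by
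\[
(z,f)=\begin{cases}(w,\;F-e^x)&\text{if }a<\alpha,\\(w,\;F)&\text{if }\alpha\le a\le1/\alpha,\\(\sqrt a\,w,\;a(F-w))&\text{if }a>1/\alpha.\end{cases}
\]
Let $z_c$ correspond to $w_c$, and let $r=|z_c|$. We claim that there is a constant $\eta>0$ such that the following hold for all $a$.
\begin{enumerate}
\item[(a)] We have $r\ge\eta$. The function $f$ is holomorphic and $O(1)$ on the disc $|z|<r+\eta/r$, slit radially outwards from $z_c$ and $\overline{z_c}$.
\item[(b)] Near $z_c$, it is the sum of a holomorphic function and $\lambda(1-z/z_c)^{5/2}(1+O(|z-z_c|))$, where $|\lambda|\asymp r^{5/2}$.
\end{enumerate}

We use the following consequence of the implicit function theorem. Let $\phi$ be a holomorphic function depending continuously on a parameter. Suppose that, for one value of the parameter, a branch of $\phi^{-1}$ is holomorphic on a closed disc except at two boundary points, where it tends to nondegenerate critical points of $\phi$. Then for nearby parameters the branch persists on a fixed larger disc, slit outwards from the two critical values. It is uniformly bounded, and near each critical value it is holomorphic in a square root, with uniform radius and bounds. To see this, cover the closed disc by finitely many small discs, and over the two exceptional ones write $\phi$ as a constant plus the square of a local coordinate.

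For $\alpha\le a\le1/\alpha$, this principle, Steps 1 and 2, and compactness give (a) and (b). For the other two ranges, put $v=\sqrt a\,u$ and
\[
\psi_\epsilon(v)=(v+\epsilon)\exp\Bigl(\frac{v^2}2+\frac{\epsilon v^3}3+\frac{\epsilon^2v^4}4+\cdots\Bigr).
\]
The inverse of $\psi_0$ is $\zeta\,e^{-W(\zeta^2)/2}$, where $W$ is the principal branch of Lambert's function. It is holomorphic on $|\zeta|\le e^{-1/2}$ except at $\pm\ii e^{-1/2}$, where it equals $\pm\ii$. So the principle applies at $\epsilon=0$.

If $a>1/\alpha$, take $\epsilon=1/\sqrt a$. Then
\[
z=\epsilon+\psi_{-\epsilon}(v),\qquad f=\bigl(\psi_0(v)-\epsilon-\psi_{-\epsilon}(v)\bigr)/\epsilon.
\]
Both are holomorphic in $(\epsilon,v)$ at $\epsilon=0$, which gives (a). Note that $z_c\to\ii e^{-1/2}$ as $a\to\infty$.

If $a<\alpha$, take $\epsilon=\sqrt a$. Then
\[
\zeta:=\epsilon e^x=\psi_\epsilon(v),\qquad f=\bigl(\psi_0(v)-\psi_\epsilon(v)\bigr)/\epsilon.
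\]
So $f$ is uniformly bounded on a slit $\zeta$-disc of fixed radius greater than $e^{-1/2}$. Here $w=x+O(a|x|^2)$ and $r\sim L\sim\frac12\log(1/a)$. Hence the disc $|z|<r+\eta/r$ lies in the region $|x|^2<L^2+b^2+3\eta$. In that region $\Re x<L+O(1/L)$, and $\Re x\ge L$ forces $|\Im x|<\pi$ when $\eta\le1$. Thus the disc maps into the $\zeta$-disc, and its part with $\Re x\ge L$ maps injectively. Placing the $\zeta$-slits along the images of the radial slits gives (a).

In both ranges the expansion in (b) follows from the principle and Step 1. The coefficient $\lambda$ equals $\kappa\,(w_c/w'(x_c))^{5/2}$, multiplied by $a$ if $a>1/\alpha$. For $a<\alpha$ we have $|w'(x_c)|\asymp1$. For $a>1/\alpha$ we have $|w_c|\asymp a^{-1/2}$ and $|w'(x_c)|\asymp a^{1/2}$. So \eqref{eq:kappa} gives $|\lambda|\asymp r^{5/2}$.

\emph{Step 4: coefficients.} For $a\ge a_J$, equation \eqref{eq:ell} gives $r=O(n^{0.45})$, so $n/r^2$ is at least a constant multiple of $n^{0.1}$. Apply Cauchy's formula on the circle of radius $r+\eta/2r$, indented along the two slits. The circle contributes $O(r^{-n}(1+\eta/2r^2)^{-n})$, which is smaller than $r^{-n}$ times any fixed power of $1/n$. On the slit $z=z_c(1+s)$, the jump in (b) is integrated against $(1+s)^{-n-1}$, and the relative error is $O((1+r)/n)$. Therefore
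\[
[z^n]f=\frac{2\,|\lambda|\,r^{-n}n^{-7/2}}{\Gamma(-5/2)}\Bigl(\cos\arg(\lambda z_c^{-n})+o(1)\Bigr).
\]
Subtracting $w$ from $F$ does not affect this coefficient. Subtracting $e^x$ changes it by at most $e^{O(r)}(2r)^{-n}$, by Cauchy's estimate on $|w|=2r$, and this is negligible. Finally, \eqref{eq:kappa} shows that $\arg(\lambda z_c^{-n})\equiv-\Theta(a)$ modulo $\pi$. Since $\lambda/|\lambda|$ is continuous in $a$, the resulting sign is constant.
\end{proof}

\subsection{Counting the zeros}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Since $T_n(0)=1$, Proposition~\ref{prop:small} gives $J$ zeros of $T_n(-a)$ in $(0,a_J)$.

As $a\to0$, we have $L=\frac12\log\frac1a-\frac12+O(a)$, $b=\frac\pi2+O(\sqrt a)$, and $\arg\Pi\to\frac\pi2$. At $a=a_J$, equation \eqref{eq:ell} gives $L=\frac n{2J}+O(1/J)$. Hence
\[
\Theta(a_J)=\frac{\pi n}{2L}+O(n/L^3)+o(1)=J\pi+o(1).
\]
By Proposition~\ref{prop:bulk}, the sign of $T_n(-a)$ alternates as $\Theta$ passes from this value through $(J+1)\pi,(J+2)\pi,\dots$. For this it is enough that $\Theta$ come within $\pi/4$ of each of these values.

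Let $T_n=Z_n$. At $a=1$ we have $L=0$ and $\Pi=2$, so $\Theta(1)=(n-1)\pi/2$. We obtain $\lfloor(n-1)/2\rfloor$ distinct zeros of $Z_n$ in $(-1,0)$. Their reciprocals are also zeros, and so is $-1$ when $n$ is even. This accounts for all $n-1$ zeros.

Let $T_n=P_n$. As $a\to\infty$, we have $\arg w_c\to\pi/2$, $ab\to\pi/2$, and $\arg\Pi\to-\pi/2$. So $\Theta(a)\to(n-2)\pi/2$. We obtain $\lfloor(n-2)/2\rfloor$ distinct negative zeros. By (ii), this is at least the degree of $P_n$.
\end{proof}

By \eqref{eq:FL} and Newton's inequalities, it follows that the sequences $|\mathcal A(m,r)|$ and $|\mathcal S(m,r)|$ are log-concave in $r$ for all large $m$.

\end{document}
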